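\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{outline}[thm]{Outline}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathscr D}
\newcommand{\Da}{\mathscr D^{\rm a}}
\newcommand{\W}{\mathcal W}
\newcommand{\EE}{\mathcal E}
\newcommand{\1}{\mathbf 1}
\newcommand{\vep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\step}[1]{\smallskip\noindent{\sc Step #1.}\;}
\setlist[enumerate]{label={\rm(\arabic*$^\circ$)}}

\title{\bf Two-dimensional Fermi gas:\\ stable three-body point interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

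\begin{document}
\maketitle

\begin{abstract}
We construct a quantum gas in the plane with a genuine three-body point
interaction and prove that it is stable of the second kind. The gas consists of
three species of fermions with arbitrary masses. At least one pair of species
has a two-body point interaction, and the three-body binding energy is a free
parameter which can be arbitrarily large. For free particles, a triple collision
is too small a set to carry an interaction. We show that the pair interactions
damp the singular three-body solution by a power of a logarithm, which makes it
square integrable. The resulting boundary condition is marginal for four
particles, and there the Pauli principle gives the favorable sign. An induction
over clusters and a localization adapted to the configuration then give a lower
bound linear in the number of particles. The grand-canonical ground state energy
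has a thermodynamic limit.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a meaning to the formal Hamiltonian
\begin{equation}\label{formal}
-\sum_i\frac{\Delta_{x_i}}{2m_i}-\sum_{\{i,j\}}g_{ij}\,\delta(x_i-x_j)
-g\sum_{\{i,j,l\}}\delta(x_i-x_j)\,\delta(x_j-x_l),\qquad x_i\in\R^2,
\end{equation}
for any number of particles. The particles are fermions of three species, and
the last sum runs over the triples with one particle of each species. The
question is whether the last term can be a nontrivial interaction of zero range
without making large systems collapse. We first review the pair interactions and
the two known obstructions to a three-body term, and then describe the results.

\subsection{Pair point interactions in two dimensions}

Two particles in the plane admit a family of point interactions indexed by the
binding energy $\beta>0$ \cite{AGHH}. The bound state is $K_0(\sqrt\beta\rho)$,
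where $K_0$ is the Macdonald function and $\rho$ is the mass-scaled distance.
Many-body Hamiltonians with these interactions were constructed by
Dell'Antonio, Figari and Teta \cite{DFT} and by Dimock and Rajeev \cite{DR}.
Griesemer and Hofacker \cite{GH} obtained them as limits of short-range
potentials. They are bounded below for each particle number, and they are
determined by the two-body data. For example, three particles with equal masses
and couplings have ground state energy about $-16.5\,\beta$ \cite{BT,KP}.

The dependence on the particle number is governed by the statistics; see
\cite{FS26} for bosons. For $N$ fermions and one sufficiently heavy impurity,
Griesemer and Linden \cite{GL} proved a lower bound independent of $N$. Goto
\cite{Goto} recently proved the lower bound $-\beta\sqrt{NM}$ for $N+M$ fermions
of two species. His proof uses spin-reflection positivity and requires equal
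masses. All of these results concern pair interactions only.

\subsection{Three-body forces of zero range}

Three-body forces in planar gases have been studied in connection with cold
atoms \cite{Petrov,Nishida}. Two facts speak against letting their range tend to
zero.

The first is triviality. The relative coordinates of three particles range over
$\R^4$, and $-\Delta$ is essentially self-adjoint on
$C_c^\infty(\R^4\setminus\{0\})$ \cite[Theorem X.11]{RS}. The singular solution
$|z|^{-2}$ fails to be square integrable, although only logarithmically.

The second is collapse. Nishida \cite{Nishida} predicted, and Rau and Schulz
\cite{RauS} proved, that four planar bosons with resonant three-body forces have
infinitely many bound states. The cause is an exchange attraction of order
$r^{-2}/|\log r|$ between a resonant triple and the fourth particle. Such a
potential is not bounded below relative to the planar Laplacian if it persists
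down to $r=0$. In three dimensions, Nishida, Son and Tan \cite{NST} proposed a
Fermi gas with both two- and three-body resonances and pointed out that its
many-body stability is in question.

To our knowledge, no planar Hamiltonian with a three-body point interaction has
been shown to be bounded below for all particle numbers, with any dependence of
the bound on that number.

\subsection{Overview of main results}

We show that both obstructions can be overcome. Suppose that $k\geq1$ of the
three pairs of species have point interactions. Then the singular three-body
solution has size $|z|^{-2}|\log|z||^{-k}$ in generic directions, so it is
square integrable (Proposition~\ref{prop:Psi}). It defines a boundary condition
at triple collisions, with the three-body binding energy $E$ as a new parameter.
Our main result, Theorem~\ref{thm:main}, states that this boundary condition
defines a self-adjoint Hamiltonian $H$ for any numbers $N_1,N_2,N_3$ of
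fermions, and that
\begin{equation}\label{intro:bound}
-C\,(N_1+N_2+N_3)\leq\inf\operatorname{spec}H\leq-E\min\{N_1,N_2,N_3\}.
\end{equation}
There is no condition on the masses or on the two-body binding energies, and no
upper bound on $E$.

We define the interactions locally by ground state transformations. This
description of point interactions goes back to Albeverio, H\o egh-Krohn and
Streit \cite{AHS}. For a planar pair, the transformation by $K_0$ is studied by
Chen \cite{Chen}. A fermionic model defined by a weighted Dirichlet form appears
in Frank and Seiringer \cite{FS12}. The proof also borrows the following tools:
the IMS formula and the Ruelle--Simon partition of unity \cite[Chapter 3]{CFKS};
slowly varying cutoffs combined with Hardy inequalities, as in \cite{BBV};
the splitting into moving and frozen particles of L\'evy-Leblond \cite{LL};
nearest-neighbor bounds of the type used by Lieb and Yau \cite{LY}; and Rumin's
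decomposition in momentum \cite{Rumin}.

\medskip
\noindent{\bf Organization.} Section~\ref{sec:main} defines the model and states
the results. Sections~\ref{sec:three} and~\ref{sec:four} treat three and four
particles. Section~\ref{sec:finite} treats any fixed number of particles, and
Section~\ref{sec:second} makes the bound linear in that number.
Section~\ref{sec:other} contains the proofs of Lemma~\ref{lem:local} and
Corollary~\ref{cor:thermo}, and completes the proof of Theorem~\ref{thm:main}.

\medskip
\noindent{\bf Notation.} The letters $c,C$ stand for positive constants that may
vary between occurrences. They may always depend on the masses and the binding
energies, and in Sections~\ref{sec:three}--\ref{sec:finite} also on the number
of particles. They never depend on the parameters
$\vep,\delta,\delta_1,\gamma,a$ introduced below. We write $\|\cdot\|$ for the
$L^2$-norm, and
\[
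\av{F}{\psi}=\int F|\psi|^2,\qquad \nabla^J\psi=J\,\nabla(\psi/J).
\]
When a form in some of the variables is applied to a function of more variables,
the result is integrated over the other variables. Finally,
$\mathbb D=\{1,\frac12,\frac14,\dots\}$.

\section{Formulation of the main results}\label{sec:main}

\subsection{Local ground state transformations}

Fix masses for the species $1,2,3$. Fix $k\in\{1,2,3\}$ pairs of distinct
species, and a positive binding energy for each of these pairs.

Let $I$ be a finite set of particles, each with a given species. We equip
$(\R^2)^I$ with the norm $|x|^2=\sum_i2m_i|x_i|^2$, so that the kinetic energy
is $-\Delta$. For $B\subset I$, let $Y_B\in\R^2$ be the center of mass of $B$,
and set
\[
z_B=(x_i-Y_B)_{i\in B},\qquad \rho_B=|z_B|.
\]
Then $z_B$ is the orthogonal projection of $x$ onto a subspace $Z_B$ of
dimension $2|B|-2$. These subspaces increase with $B$ and are orthogonal for
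disjoint sets. For bounded $|B|$, $\rho_B$ is comparable to the diameter of
$\{x_i:i\in B\}$.

A pair of particles is \emph{active} if its species form one of the $k$ chosen
pairs, and $\beta_B$ denotes its binding energy. A \emph{trio} is a set
consisting of one particle of each species. Put
\[
(\Psi_B,E_B)=
\begin{cases}
(1,\,0),& B\text{ a singleton or an inactive pair},\\
(K_0(\sqrt{\beta_B}\,\rho_B),\,\beta_B),& B\text{ an active pair},\\
(\Psi(z_B),\,E),& B\text{ a trio},
\end{cases}
\]
where $\Psi$ and $E$ will be given by Proposition~\ref{prop:Psi}. Let $J_0$ be
the product of $\Psi_B$ over all active pairs $B\subset I$, and let $\Sigma$ be
the set where some active pair collides.

For a partition $\pi$ of $I$, let $U_\pi$ be the open set where $x_i\neq x_j$
whenever $i,j$ lie in different blocks. Call $\pi$ \emph{admissible} if its
blocks are singletons, pairs or trios. In that case, set
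$J_\pi=\prod_{B\in\pi}\Psi_B$, $E_\pi=\sum_{B\in\pi}E_B$, and
\begin{gather}
\D_\pi=\{J_\pi f:\ f\in H^1\cap L^\infty\text{ has compact support in }U_\pi,\
J_\pi\nabla f\in L^2\},\notag\\
Q_\pi(\psi)=\|\nabla^{J_\pi}\psi\|^2-E_\pi\|\psi\|^2.\label{Qpi}
\end{gather}
For one active pair, \eqref{Qpi} is the ground state representation of the usual
point interaction. Let $\D_I$ be the sum of all the spaces $\D_\pi$, and let
$\D_I^\circ$ be the sum over the partitions with no trio as a block. Let
$\Da_I\subset\D_I$ consist of the functions that are antisymmetric within each
species. The same definitions make sense on $Z_I$ in place of $(\R^2)^I$, and we
use the same symbols for the domains.

\begin{lem}\label{lem:local}
There is a unique Hermitian form $Q_I$ on $\D_I$ which equals $Q_\pi$ on each
$\D_\pi$ and vanishes on pairs of functions with disjoint supports. Let $q_I$
denote the corresponding form on $Z_I$. Then
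$Q_I(\psi)=\|\nabla_{Y_I}\psi\|^2+q_I(\psi)$, and the following holds.
\begin{enumerate}
\item If finitely many real functions $\chi_j$ are Lipschitz near the support of
$\psi\in\D_I$ and $\sum\chi_j^2=1$, then $\chi_j\psi\in\D_I$ and the IMS formula
holds:
\[
Q_I(\psi)=\sum_jQ_I(\chi_j\psi)-\sum_j\av{|\nabla\chi_j|^2}{\psi}.
\]
The same is true for $q_I$.
\item If $\pi$ is any partition and $\psi\in\D_I$ is supported in $U_\pi$, then
\[
Q_I(\psi)=\sum_{B\in\pi}Q_B(\psi),\qquad
q_I(\psi)=\|\nabla_y\psi\|^2+\sum_{B\in\pi}q_B(\psi),
\]
where $y\in\R^{2|\pi|-2}$ denotes the relative coordinates of the centers $Y_B$.
\item Suppose that $Q_I$ is bounded below on $\Da_I$ or on $\D_I^\circ$. Then it
is closable on that space. Moreover, on that space,
$\|\nabla^{J_\pi}(\theta\psi)\|^2\leq C_\theta(Q_I(\psi)+C\|\psi\|^2)$ for each
admissible $\pi$ and each Lipschitz $\theta$ with compact support in $U_\pi$.
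The same is true for $q_I$.
\end{enumerate}
\end{lem}

The proof is in Section~\ref{sec:other}. On $\D_I^\circ$, and for partitions
with no trio as a block, neither the lemma nor its proof involves $\Psi$. We may
therefore use that case to define $\Psi$.

\subsection{The three-body ground state}

Let $I$ be a trio, so that $Z_I=\R^4$. The binding energy due to the pair
interactions alone is
\[
E_*=-\inf\{q_I(\psi):\psi\in\D_I^\circ,\ \|\psi\|=1\}.
\]
By a \emph{positive solution} at energy $-E$ we mean a function $\Psi$ with the
following properties: $\Psi/J_0$ is continuous and strictly positive on
$\R^4\setminus\{0\}$; $\chi\Psi\in\D_I^\circ$ for all
$\chi\in C_c^\infty(\R^4\setminus\{0\})$; and
$q_I(\varphi,\Psi)+E\langle\varphi,\Psi\rangle=0$ for all
$\varphi\in\D_I^\circ$. The last condition is meaningful because $q_I$ is local.

\begin{prop}\label{prop:Psi}
We have $\max\beta_B\leq E_*<\infty$. For each $E>E_*$ there is a positive
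solution $\Psi\in L^2(\{|z|>1\})$, unique up to a constant factor. It can be
normalized so that
\begin{equation}\label{asymp}
\Psi(z)=(1+o(1))\,\frac{J_0(z)}{|z|^2\,|\log|z||^{2k}}
\quad\text{uniformly as }z\to0.
\end{equation}
In particular, $\Psi\in L^2(\R^4)$.
\end{prop}

Related expansions in powers of logarithms, at large distances, are derived for
three bosons by Liang, Yu and Tan \cite{LYT}.

\subsection{Stability for all particle numbers}

From now on, $E>E_*$ is fixed. Let $d_i^{(n)}(x)$ be the radius of the smallest
closed disc centered at $x_i$ that contains $n$ particles, counting $i$. It is
infinite if $|I|<n$.

\begin{thm}\label{thm:main}
There are $c,C>0$, depending only on the masses, the two-body binding energies
and $E$, such that for every finite set $I$ and every $\psi\in\Da_I$,
\begin{equation}\label{main}
Q_I(\psi)\geq c\sum_{i\in I}\av{(d_i^{(8)})^{-2}}{\psi}-C\,|I|\,\|\psi\|^2.
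\end{equation}
The closure of $Q_I$ on $\Da_I$ defines a self-adjoint operator $H_I$ on the
fermionic Hilbert space, and $H_I$ satisfies \eqref{intro:bound}. For a trio,
the internal part of $H_I$ has the simple ground state $\Psi$, with energy $-E$.
\end{thm}

Thus different values of $E$ give different Hamiltonians, although their forms
agree on $\D_I^\circ$, that is, away from triple collisions. This is the sense
in which the three-body interaction is genuine and of zero range. By
Lemma~\ref{lem:local} (2$^\circ$), every trio in a large system is subject to
the same interaction.

\begin{cor}\label{cor:thermo}
Fix $\mu_1,\mu_2,\mu_3\in\R$. Let $e(R)$ be the infimum of
$Q_I(\psi)-\sum_s\mu_sN_s$ over all $I$, including the empty set, and all
normalized $\psi\in\Da_I$ supported in $((0,R)^2)^I$. Then $e(R)/R^2$ has a
finite limit as $R\to\infty$.
\end{cor}

\begin{rmk}
Functions in $\D_I$ vanish near every collision of three particles of which two
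are identical. Taking the closure therefore selects the Friedrichs condition at
these collisions. We do not claim that it is the only possible choice. Nor do we
study the approximation of $H_I$ by regular potentials.
\end{rmk}

We use a superscript $\vep$ for the model in which each $\Psi_B$ is replaced by
$\Psi_B(\vep\,\cdot)$ and each $E_B$ by $\vep^2E_B$. Under the unitary dilation
that magnifies lengths by $\vep^{-1}$, the forms $\vep^2Q_I$ and $\vep^2q_I$
become $Q_I^\vep$ and $q_I^\vep$.

\begin{outline}
For small $\vep$, the system resembles a free gas of single particles and
point-like trimers. With at least three such constituents, the relative motion
has dimension at least four, and Hardy's inequality absorbs all errors. Two
trimers are identical fermions, and so they also obey a Hardy inequality. For
one trimer and one particle there is no such margin, and the sign of the first
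correction has to be found. We do this in Section~\ref{sec:four}.
\end{outline}

\section{Three particles: the singular solution}\label{sec:three}

\subsection{Preliminaries on pair interactions}

Let $|I|\geq2$ and write $\rho=\rho_I$. For a partition $\pi$ into two blocks,
let $d_\pi$ be the least distance between particles in different blocks. Then
$\max_\pi d_\pi\geq c_0\rho$ for some $c_0>0$. Normalizing the functions
$(d_\pi-c_0\rho/2)_+$ gives a Ruelle--Simon partition of unity:
\begin{equation}\label{RS}
\sum_\pi\chi_\pi^2=1,\qquad|\nabla\chi_\pi|\leq C/\rho,\qquad
d_\pi\geq c\rho\ \text{ on the support of }\chi_\pi.
\end{equation}
Each $\chi_\pi$ is symmetric under permutations of identical particles within a
block.

Let $\psi\in\D_I^\circ$ on $Z_I$. Let $v$ be a real vector field which, near the
support of $\psi$, is bounded, is smooth off the pair collisions, and satisfies
$|\operatorname{div}v|\leq C\sum_{|B|=2}\rho_B^{-1}$. Integration by parts gives
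\begin{equation}\label{square}
\|\nabla^{J_0}\psi\|^2=\|\nabla^{J_0}\psi+v\psi\|^2
+\av{\operatorname{div}v+2v\cdot\nabla\log J_0-|v|^2}{\psi}.
\end{equation}
There are no boundary terms. Indeed, $\psi/J_0$ is bounded, so a cutoff at
distance $\delta$ from a pair collision contributes $O(\delta|\log\delta|^C)$.
We also note that the expansions of $K_0$ and $K_0'$ at the origin give
\begin{equation}\label{logder}
|\nabla\log\Psi_B|\leq\frac{C}{L\rho_B}\qquad\text{for }|B|=2,\quad
\rho_B\leq r,\quad L=|\log r|,
\end{equation}
if $r$ is small.

\begin{lem}\label{lem:pair}
Let $E_0=\sum\beta_B$ and
$U=\sum_{B\neq B'}\nabla\log\Psi_B\cdot\nabla\log\Psi_{B'}$, where the sums run
over active pairs. For $\psi\in\D_I^\circ$,
\begin{equation}\label{pairid}
q_I(\psi)=\|\nabla^{J_0}\psi\|^2-\av{E_0+U}{\psi}.
\end{equation}
If $\psi$ is supported in $\{\rho\leq r\}$ with $r$ small, then
$q_I(\psi)\geq(1-CL^{-2})\|\nabla^{J_0}\psi\|^2-E_0\|\psi\|^2$.
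\end{lem}

\begin{proof}
If $\pi$ is admissible with no trio as a block, then $J_0/J_\pi$ is smooth and
positive on $U_\pi$. Off $\Sigma$, we have $\Delta J_0=(E_0+U)J_0$ and
$\Delta J_\pi=E_\pi J_\pi$. Hence \eqref{pairid} follows from \eqref{Qpi} by an
integration by parts, justified as in \eqref{square}.

Let $F=\sum(\rho_B\rho_{B'})^{-1}$, summed over all distinct pairs $B,B'$ that
share a particle. By \eqref{logder}, $|U|\leq CL^{-2}F$. For a pair $B$ inside a
three-element set $T$, take
\[
v=\frac14\Big(\frac{z_B}{\rho_B\rho_T}+\frac{z_T}{\rho_T^2}\Big).
\]
Then $|v|\leq1/(2\rho_T)$ and
$4\operatorname{div}v=(\rho_B\rho_T)^{-1}-\rho_B\rho_T^{-3}+2\rho_T^{-2}$. So
$\operatorname{div}v-|v|^2\geq1/(4\rho_B\rho_T)$. Only the pairs that meet $T$
contribute to $v\cdot\nabla\log J_0$. Each of them shares a particle with a
different pair $B'\subset T$, and $\rho_{B'}\leq\rho_T$. Hence
$|v\cdot\nabla\log J_0|\leq CF/L$.

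For $T=B\cup B'$ we have $\rho_T\leq C(\rho_B+\rho_{B'})$, and so
$F\leq C\sum_{B\subset T}(\rho_B\rho_T)^{-1}$. Summing \eqref{square} over
$B\subset T$ gives
$\av F\psi\leq C\|\nabla^{J_0}\psi\|^2+CL^{-1}\av F\psi$. Since
$\av F\psi<\infty$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:Psi}}

Let $I$ be a trio, and put $q_E=q_I+E\|\cdot\|^2$. Localize to a small ball and
its exterior. Lemma~\ref{lem:pair} bounds the first part from below, and
\eqref{RS} and \eqref{Qpi} bound the second. So $E_*<\infty$. Placing the third
particle far from a bound pair shows that $E_*\geq\beta_B$.

If $u$ is a real solution of the equation near the support of a real Lipschitz
function $\chi$ with compact support in $\R^4\setminus\{0\}$, then testing with
$\chi^2u$ gives
\begin{equation}\label{cacc}
(E-E_*)\|\chi u\|^2\leq q_E(\chi u)=\av{|\nabla\chi|^2}{u}.
\end{equation}

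\step1 We record the local regularity of solutions. Near a nonzero point of a
plane $\{\rho_B=0\}\subset\Sigma$, write $u=\Psi_Be^{\lambda y_1}f$. Here $y_1$
is a Euclidean coordinate along that plane and $\lambda^2=E-\beta_B$. The
equation becomes
\[
\operatorname{div}(\Psi_B^2e^{2\lambda y_1}\nabla f)=0.
\]
This weight is locally in the Muckenhoupt class $A_2$. After the substitution
$z\mapsto rz$ with $r$ small, it is comparable on bounded sets to a constant
times $1+L^{-2}(1+\log_+\rho_B^{-1})^2$. Its $A_2$ constant is thus bounded
uniformly in $r$.

By Fabes, Kenig and Serapioni \cite[Section 2.3]{FKS}, nonnegative solutions of
such an equation satisfy the Harnack inequality and interior H\"older estimates,
with constants depending only on the $A_2$ constant. Off $\Sigma$, the equation
is $\Delta u=Eu$. Therefore $u/J_0$ satisfies Harnack and H\"older estimates on
compact subsets of $\R^4\setminus\{0\}$, uniformly under these dilations.

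\step2 We construct a solution. Let $0\leq\phi_n\neq0$ be smooth with compact
support in $\{|z|<1/n\}\setminus\Sigma$. Take a minimizing sequence for
$q_E(\psi)-2\langle\phi_n,\psi\rangle$ among real $\psi\in\D_I^\circ$. It can be
taken nonnegative, since $q_E(|\psi|)=q_E(\psi)$. It is Cauchy for $q_E$, so by
Lemma~\ref{lem:local} (3$^\circ$) it converges in $L^2$ and in the local
weighted Sobolev norms. The limit $u_n\geq0$ solves the equation with source
$\phi_n$. By the strong maximum principle, $u_n>0$ on the connected set
$\R^4\setminus\Sigma$.

Fix a unit vector $z_0\notin\Sigma$, and divide $u_n$ by $u_n(z_0)$. By Step 1
and \eqref{cacc}, a subsequence converges to a positive solution $\Psi$. Letting
the outer radius of $\chi$ tend to infinity in \eqref{cacc} bounds
$\int_{|z|>1}u_n^2$ uniformly. Hence $\Psi\in L^2(\{|z|>1\})$.

\step3 Let $\Psi$ be any positive solution in $L^2(\{|z|>1\})$. Put $g=\Psi/J_0$
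and $g_r(z)=g(rz)/g(rz_0)$. We show that
\begin{equation}\label{blow}
g_r(z)\to|z|^{-2}\quad\text{locally uniformly on }\R^4\setminus\{0\}
\text{ as }r\to0.
\end{equation}
The functions $j_r=L^{-k}J_0(r\,\cdot)$ tend to $1$ locally uniformly off
$\Sigma$ and in $L^p_{\rm loc}$ for all $p<\infty$. They are bounded below on
bounded sets, and $j_r^2\to1$ in $W^{1,1}_{\rm loc}(\R^4\setminus\{0\})$.

By Step 1, the family $\{g_r\}$ is precompact. Every limit is positive and
continuous on $\R^4\setminus\{0\}$ and harmonic off $\Sigma$. Planes of
codimension two are removable for bounded harmonic functions. By the theorems of
B\^ocher and Liouville, every limit thus has the form $1-t+t|z|^{-2}$ with
$0\leq t\leq1$.

Define $t_n$ by $g_{2^{-n}}(z_0/2)=1+3t_n$. Then all limit points of $(t_n)$ lie
in $[0,1]$, and $t_{n+1}-4t_n/(1+3t_n)\to0$. The map $t\mapsto4t/(1+3t)$ is
increasing and exceeds $t$ on $(0,1)$. It follows that either $t_n\to1$ or
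$t_n\to0$. The first alternative gives \eqref{blow}. In the second,
$g(z)=O(|z|^{-1/2})$, so that $\Psi^2/|z|^2$ is integrable near the origin. We
could then let $\chi\to1$ in \eqref{cacc} and obtain $\Psi=0$.

\step4 We determine the logarithmic factor. Take a smooth radial $\zeta$ equal
to $0$ on $\{|z|\leq1\}$ and to $1$ on $\{|z|\geq2\}$. Consider the flux
\[
F(r)=-\int J_0^2\,\nabla g\cdot\nabla[\zeta(\cdot/r)]
=r^2L^{2k}g(rz_0)\int g_r\operatorname{div}(j_r^2\nabla\zeta).
\]
By Step 3, the last integral tends to $\int|z|^{-2}\Delta\zeta=4\pi^2$. For
$r/2\leq r'\leq r$, test the equation with
$J_0[\zeta(\cdot/r')-\zeta(\cdot/r)]$. By \eqref{pairid} and \eqref{logder},
\[
|F(r')-F(r)|\leq C\int_{r/2\leq|z|\leq2r}(1+|U|)J_0^2\,g\leq CL^{-2}F(r).
\]
Since $\sum n^{-2}<\infty$, $F(r)$ has a finite positive limit as $r\to0$.
Together with \eqref{blow}, this proves \eqref{asymp}. Consequently, for small
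$r$,
\begin{equation}\label{mass}
\int_{r/2<|z|<r}\Psi^2\asymp L^{-2k},\qquad\int_{|z|<r}\Psi^2\asymp L^{1-2k}.
\end{equation}
The second estimate is where $k\geq1$ is needed.

Finally, let $\widetilde\Psi$ be another solution normalized by \eqref{asymp},
and let $\eta>0$. The function $u=(\widetilde\Psi-(1+\eta)\Psi)_+$ vanishes near
the origin. Testing the equation for the difference with $\chi^2u$ gives
\eqref{cacc}, and so $u=0$. By symmetry, $\widetilde\Psi=\Psi$.\qed

\subsection{A Hardy inequality for the trimer}

For a trio, write $\Psi^\vep=\Psi(\vep\,\cdot)$ and
$h(\psi)=\|\nabla^{\Psi^\vep}\psi\|^2=q_I^\vep(\psi)+\vep^2E\|\psi\|^2$. Let
$\1_\lambda$ be the indicator of $\{|z|\leq\lambda\}$, and let $P_\lambda$ be
the rank-one orthogonal projection onto $\1_\lambda\Psi^\vep$.

\begin{lem}\label{lem:trimer}
For small $\vep$ and all $\psi\in\D_I$,
\begin{equation}\label{gap}
\sum_{\lambda\in\mathbb D}\lambda^{-2}\|(\1_\lambda-P_\lambda)\psi\|^2
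\leq Ch(\psi).
\end{equation}
For each $\delta\in(0,1)$ and all $\vep\leq\vep(\delta)$,
\begin{equation}\label{outer}
\int_{|z|\geq\delta}\frac{|\psi|^2}{|z|^2}\leq C\big(h(\psi)+\|\psi\|^2\big).
\end{equation}
\end{lem}

\begin{proof}
We first find a constant $f_\infty$ such that
\begin{equation}\label{HP}
\int_{|z|\leq1}\frac{|\psi-f_\infty\Psi^\vep|^2}{|z|^2}\leq Ch(\psi).
\end{equation}
Undo the scaling and write $\psi=\Psi f$. Set $r_n=2^{-n}\vep$ and
$A_n=\{r_n/4<|z|<r_n\}$. Let $f_n$ be the Lebesgue mean of $f$ on $A_n$, and put
\[
e_n=\int_{A_n}\Psi^2|\nabla f|^2,\qquad b_n=r_n^{-1}|\log r_n|^{-k}.
\]
By \eqref{asymp}, $\Psi(z)\asymp r_n^{-1}b_n\,j_{r_n}(z/r_n)$ on $A_n$. On the
unit ball, $j_r$ is bounded below and is bounded in $L^4$. H\"older's inequality
and the Sobolev--Poincar\'e inequality therefore give
\[
\int_{A_n}\frac{\Psi^2|f-f_n|^2}{|z|^2}\leq Ce_n,\qquad
b_n^2|f_n-f_{n+1}|^2\leq C(e_n+e_{n+1}),\qquad
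\int_{A_n}\frac{\Psi^2}{|z|^2}\leq Cb_n^2.
\]
For small $\vep$, $b_{n+1}\geq\frac32b_n$. So $f_n$ has a limit $f_\infty$, and
$\sum b_n^2|f_n-f_\infty|^2\leq C\sum e_n$ by Young's inequality for
convolutions. This proves \eqref{HP}.

Now \eqref{gap} follows from
$\|(\1_\lambda-P_\lambda)\psi\|\leq\|\1_\lambda(\psi-f_\infty\Psi^\vep)\|$ and
$\sum_\lambda\lambda^{-2}\1_\lambda\leq2|z|^{-2}$. Also, \eqref{HP} gives
$|f_\infty|^2\|\1_1\Psi^\vep\|^2\leq C(h(\psi)+\|\psi\|^2)$. By \eqref{mass},
\[
\|\1_1\Psi^\vep\|^{-2}\int_{\delta\leq|z|\leq1}|z|^{-2}(\Psi^\vep)^2\to0
\quad\text{as }\vep\to0.
\]
With \eqref{HP}, this proves \eqref{outer}.
\end{proof}

\section{Four particles: the exchange repulsion}\label{sec:four}

In this section, $I$ consists of a trio and one more particle. Then $I$ contains
exactly two trios, $\tau$ and $\tau'$, which are interchanged by the
transposition of the two identical particles. On $Z_I=\R^6$, write $z=z_\tau$
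and $z'=z_{\tau'}$. Let $u,u'\in\R^2$ be the complementary coordinates, so that
$\rho^2=|z|^2+|u|^2=|z'|^2+|u'|^2$. We call $\{z=0\}$ and $\{z'=0\}$ the
\emph{axes}.

Choose $\kappa>0$ small. Away from the origin, the cones
$\{|z|\leq2\kappa\rho\}$ and $\{|z'|\leq2\kappa\rho\}$ are then disjoint, and in
each of them the fourth particle is at distance at least $c\rho$ from the trio.
Let $\vartheta:[0,\infty)\to[0,\pi/2]$ be smooth, equal to $\pi/2$ on
$[0,\kappa]$ and to $0$ on $[2\kappa,\infty)$. Set
\[
\chi=\sin\vartheta(|z|/\rho),\qquad\chi'=\sin\vartheta(|z'|/\rho),\qquad
\chi_0=\cos\big(\vartheta(|z|/\rho)+\vartheta(|z'|/\rho)\big).
\]
Their squares sum to one. Both $\chi_0$ and
$\Lambda=|\nabla\chi|^2+|\nabla\chi'|^2+|\nabla\chi_0|^2\leq C\rho^{-2}$ are
supported in $O=\{|z|\geq\kappa\rho,\ |z'|\geq\kappa\rho\}$. Put
$M(\psi)=\int_O|\psi|^2/\rho^2$.

\begin{prop}\label{prop:four}
There are $\eta,r_1>0$ such that $q_I(\psi)\geq\eta M(\psi)-C\|\psi\|^2$ for all
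$\psi\in\Da_I$ supported in $\{\rho\leq r_1\}$.
\end{prop}

\subsection{The limiting form}

Use the coordinates $t=\log\rho$ and $\omega=x/\rho$ on the cylinder
$\mathcal Z=(0,\log2)\times\mathbb S^5$. Put $s=|z|/\rho$, $G=s^{-2}$ and
$G'=(|z'|/\rho)^{-2}$. The function $|z|^{-2}$ is harmonic and homogeneous of
degree $-2$ in $\R^6$. Hence $\Delta G=4G$ on $\mathcal Z$ off the first axis,
and likewise for $G'$. Define
\[
\EE(w)=\int_{\mathcal Z}|\nabla^G(\chi w)|^2+|\nabla^{G'}(\chi'w)|^2
+|\nabla(\chi_0w)|^2+4|\chi_0w|^2-\rho^2\Lambda|w|^2.
\]
Its domain consists of the $w$ for which $\chi w/G$, $\chi'w/G'$ and $\chi_0w$
belong to $H^1(\mathcal Z)$ and the first two terms are finite.

\begin{lem}\label{lem:limit}
If $w\neq0$ is antisymmetric, then $\EE(w)>0$.
\end{lem}

\begin{proof}
\step1 Near the first axis, use the coordinates $(s,\xi,y)$, where
$\xi\in\mathbb S^3$ and $y\in\mathcal Y=(0,\log2)\times\mathbb S^1$. The metric
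is comparable to $\mathrm ds^2+s^2\mathrm d\xi^2+\mathrm dy^2$. For
$f=\chi w/G$, the finiteness of $\int s^{-4}|\nabla f|^2$ implies
\[
\int_0^\kappa\big(\|\partial_sf(s)\|^2+\|\nabla_{\xi,y}f(s)\|^2\big)
\frac{\mathrm ds}s<\infty,
\]
with norms in $L^2(\mathbb S^3\times\mathcal Y)$. Hence $f(s)$ has an
$L^2$-limit $\alpha$ as $s\to0$. Since $\int_0\mathrm ds/s=\infty$, we have
$\|\nabla_{\xi,y}f(s)\|\to0$ along a sequence. So \emph{$\alpha$ is a constant}.
The one-dimensional Hardy inequality gives
\[
\int_0^\kappa\|f(s)-\alpha\|^2\frac{\mathrm ds}{s^3}
\leq\int_0^\kappa\|\partial_sf(s)\|^2\frac{\mathrm ds}s.
\]
Therefore $G(f-\alpha)$ is in $H^1$ near the first axis. By antisymmetry, the
constant at the second axis is $-\alpha$. We conclude that
\[
w=\alpha\Phi+w_0,\qquad\Phi=G-G',\qquad w_0\in H^1(\mathcal Z).
\]

\step2 Suppose that $w_2\in H^1(\mathcal Z)$ vanishes near the axes. Integrate
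by parts in $\omega$ only, and use $\Delta G=4G$ and the IMS identity. This
gives
\[
\EE(w_1,w_2)=\int_{\mathcal Z}\nabla\overline{w_1}\cdot\nabla w_2
+4\overline{w_1}w_2 .
\]
In particular, $\EE(\Phi,w_2)=0$. The axes have codimension four, so such
functions $w_2$ are dense in $H^1(\mathcal Z)$. Each term of $\EE$ is continuous
on $H^1(\mathcal Z)$, by Hardy's inequality and $|\nabla\log G|\leq2/s$. Also,
$\Phi$ is in the domain of $\EE$, since $\Phi/G=1-s^2G'$. It follows that
$\EE(\Phi,\cdot)=0$ on $H^1(\mathcal Z)$, and that
\begin{equation}\label{split}
\EE(w)=\int_{\mathcal Z}\big(|\nabla w_0|^2+4|w_0|^2\big)+|\alpha|^2\EE(\Phi).
\end{equation}

\step3 Let $\sigma$ be a smooth function of $s$, equal to $1$ near $0$ and
supported in $\{s<\kappa\}$. Let $\widetilde\sigma$ be its image under the
transposition. Then $\Phi-(\sigma G-\widetilde\sigma G')\in H^1(\mathcal Z)$,
and so
\[
\EE(\Phi)=2\EE(\Phi,\sigma G)
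=2\int_{\mathcal Z}(G'\nabla G-G\nabla G')\cdot\nabla\sigma.
\]
Replace $\sigma(s)$ by $\sigma(s/\delta)$ and let $\delta\to0$. The term with
$G\nabla G'$ is $O(\delta)$. Since $\partial_sG=-2s^{-3}$ and
$|\mathbb S^3|=2\pi^2$, we obtain
\[
\EE(\Phi)=8\pi^2\int_{\mathcal Y}G'\big|_{s=0}\dd y>0.
\]
The lemma now follows from \eqref{split}.
\end{proof}

\begin{rmk}
For symmetric $w$, the function $G+G'$ takes the place of $\Phi$, and the last
integral appears with the opposite sign. This agrees with the bosonic attraction
found in \cite{Nishida,RauS}.
\end{rmk}

\subsection{Proof of Proposition~\ref{prop:four}}

For $\eta\in(0,1/2)$, define the energy density
\begin{align*}
e_\eta(\psi)={}&|\nabla^{\Psi(z)}(\chi\psi)|^2
+|\nabla^{\Psi(z')}(\chi'\psi)|^2\\
&+(1-\eta)\Big(|\nabla^{J_0/\rho^2}(\chi_0\psi)|^2
+\frac{4|\chi_0\psi|^2}{\rho^2}\Big)-\Lambda|\psi|^2.
\end{align*}
Apply the IMS formula, and use \eqref{Qpi} for $\chi\psi$ and $\chi'\psi$. For
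$\chi_0\psi\in\D_I^\circ$, use Lemma~\ref{lem:pair} and then \eqref{square} with
$v=2x/\rho^2$. For this field, $\operatorname{div}v-|v|^2=4/\rho^2$ and
$|v\cdot\nabla\log J_0|\leq C/(L\rho^2)$. We get
\[
q_I(\psi)\geq\int e_\eta(\psi)-C\|\psi\|^2
\quad\text{if $\psi$ is supported in }\{\rho\leq r(\eta)\}.
\]
It therefore suffices to find $\eta>0$ such that, for all small $r$ and all
$\psi\in\Da_I$,
\begin{equation}\label{shell4}
\int_{r<\rho<2r}e_\eta(\psi)\geq\eta\int_{O\cap\{r<\rho<2r\}}
\frac{|\psi|^2}{\rho^2}.
\end{equation}

Suppose that \eqref{shell4} fails along sequences $\eta_n\to0$, $r_n\to0$ and
$\psi_n$. The integral on the right is then nonzero, since otherwise
$e_\eta\geq0$ on the shell. Rescale to $S=\{1<\rho<2\}$, and normalize so that
$\int_{O\cap S}|\psi_n|^2/\rho^2=1$. The nonnegative terms of the density then
have bounded integrals over $S$.

Multiply the rescaled weights by constants, which does not change the density.
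By \eqref{asymp}, we obtain weights $\Psi_n\to|z|^{-2}$, $\Psi_n'\to|z'|^{-2}$
and $J_n\to1$. The convergence holds almost everywhere, and in $L^p$ away from
the axes for every $p<\infty$. These weights are bounded below on $S$, uniformly
in $n$. Hence the functions
\[
\chi\psi_n/\Psi_n,\qquad\chi'\psi_n/\Psi_n',\qquad\rho^2\chi_0\psi_n/J_n
\]
are bounded in $H^1(S)$. For the first two, we use the Poincar\'e inequality and
the fact that they vanish on a fixed open set.

Along a subsequence, these functions converge weakly in $H^1(S)$, strongly in
$L^{5/2}(S)$, and almost everywhere. So $\psi_n$ converges almost everywhere,
and strongly in $L^2(O\cap S)$, to an antisymmetric function $\psi\neq0$. The
weighted gradients converge weakly in $L^2(S)$, and their limits are identified
away from the axes. Put $w=\rho^2\psi$. Lower semicontinuity and the change to
cylindrical coordinates give $\EE(w)\leq0$. This contradicts
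Lemma~\ref{lem:limit}.\qed

\section{Finite clusters}\label{sec:finite}

\subsection{Localization by graphs}

Let $W(r)=r^{-2}(1+\log^2r)^{-1}$. This function is decreasing, satisfies
$W(r)\asymp W(2r)$, and is bounded by $r^{-2}$. Leray's form of the planar Hardy
inequality gives
\begin{equation}\label{leray}
\int_{\R^2}W(|u|)\,|f(u)|^2\dd u\leq C\|f\|_{H^1(\R^2)}^2,
\end{equation}
and the same holds on the unit disc. Since $\int_0\sqrt W=\infty$, for any
$\gamma,\delta_2>0$ there are $\delta_1\in(0,\delta_2)$ and a nonincreasing
Lipschitz function $\theta$ with
\begin{equation}\label{theta}
\theta=\pi/2\text{ on }[0,\delta_1],\qquad\theta=0\text{ on }[\delta_2,\infty),
\qquad(\theta')^2\leq\gamma W.
\end{equation}

Suppose that a Lipschitz function $\theta_B$ with values in $[0,\pi/2]$ is given
for each pair $B\subset I$. For a graph $\Gamma$ on $I$, put
$\chi_\Gamma=\prod_{B\in\Gamma}\sin\theta_B\prod_{B\notin\Gamma}\cos\theta_B$.
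For a partition $\pi$, let $\chi_\pi^2$ be the sum of $\chi_\Gamma^2$ over the
graphs whose components are the blocks of $\pi$. Then
\begin{equation}\label{graph}
\sum_\pi\chi_\pi^2=1,\qquad
\sum_\pi|\nabla\chi_\pi|^2\leq\sum_\Gamma|\nabla\chi_\Gamma|^2
=\sum_B|\nabla\theta_B|^2.
\end{equation}
Our families $\{\theta_B\}$ will be equivariant under permutations of identical
particles. So, for $\psi\in\Da_I$, the function $\psi_\pi=\chi_\pi\psi$ remains
antisymmetric under all such permutations that preserve $\pi$. In particular, it
changes sign when two blocks that are trios are exchanged.

\subsection{The induction}

For $\delta\in(0,1)$, put
\[
\W_\delta=\sum_{B\subset I,\,|B|=2}W(\rho_B)\1_{\{\rho_B\geq\delta\}}
+\sum_{B\subset I,\,|B|=5}\rho_B^{-2}.
\]

\begin{prop}\label{prop:finite}
For each $I$ there are $c,C,r_I>0$ such that the following holds for
$\psi\in\Da_I$.
\begin{enumerate}
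\item For each $\delta\in(0,1)$ and all $\vep\leq\vep(I,\delta)$, we have
$q_I^\vep(\psi)\geq c\av{\W_\delta}\psi-C\|\psi\|^2$.
\item Suppose that $|I|\geq2$ and that $I$ is not a trio. If $\psi$ is supported
in $\{\rho_I\leq r\}$ with $r\leq r_I$, then
$q_I^\vep(\psi)\geq cr^{-2}\|\psi\|^2$ for all $\vep\leq1$.
\end{enumerate}
\end{prop}

By scaling, it is enough to prove (2$^\circ$) for $\vep=1$. Also, (1$^\circ$) for
one value of $\vep$ gives
\begin{equation}\label{first}
q_I^\vep(\psi)\geq-C\vep^2\|\psi\|^2\quad\text{for all }\vep>0.
\end{equation}

\begin{proof}
We use induction on $|I|$ and write $\rho=\rho_I$. The case $|I|=1$ is trivial.

\step1 Let $|I|=2$. For an inactive pair, use \eqref{leray} and the Dirichlet
eigenvalue of a disc. For an active pair, write $\psi=jf$ with
$j=K_0(\vep\sqrt\beta\rho)/K_0(\vep\sqrt\beta)$. Then $j\geq1$ for $\rho\leq1$,
and $j\leq2$ for $\delta\leq\rho\leq1$ if $\vep$ is small. So (1$^\circ$)
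follows from \eqref{leray} on the unit disc. For (2$^\circ$), use \eqref{square}
with $v=z_I/r^2$, and \eqref{logder}.

\step2 Let $|I|\geq3$, and assume the proposition for all proper subsets. Apply
\eqref{RS}, Lemma~\ref{lem:local} (2$^\circ$), and (1$^\circ$) for the two
blocks. A set $B$ that meets both blocks has $\rho_B\geq c\rho$. Hence, if
$\psi\in\Da_I$ vanishes near $\rho=0$ and $\vep\leq\vep(I,\delta)$,
\begin{equation}\label{apriori}
q_I^\vep(\psi)\geq c\av{\W_\delta}\psi-C\av{1+\rho^{-2}}\psi.
\end{equation}
Scaling from one fixed $\vep$ also gives
\begin{equation}\label{apriori1}
q_I(\psi)\geq-C\av{1+\rho^{-2}}\psi.
\end{equation}
Unless $I$ is a trio, every $\psi\in\D_I$ vanishes near $\rho=0$.

\step3 Let $I$ be a trio. Localize radially, with the transition in
$\{\delta/2\leq\rho\leq\delta\}$. Use $q_I^\vep\geq-\vep^2E$ for the inner part
and \eqref{apriori} for the outer part. Since $\W_\delta=0$ for $\rho<\delta$,
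\[
q_I^\vep(\psi)\geq c\av{\W_\delta}\psi-C\|\psi\|^2
-C\int_{\rho\geq\delta/2}|\psi|^2/\rho^2.
\]
Now (1$^\circ$) follows from \eqref{outer}.

\step4 Let $I$ be as in Section~\ref{sec:four}. Proposition~\ref{prop:four},
\eqref{apriori1} and a radial localization give
$q_I(\psi)\geq\eta M(\psi)-C\|\psi\|^2$ for all $\psi\in\Da_I$. By scaling and
the IMS formula,
\begin{gather*}
q_I^\vep(\psi)\geq\eta M(\psi)-C\vep^2\|\psi\|^2,\\
q_I^\vep(\psi)+CM(\psi)\geq q_I^\vep(\chi\psi)+q_I^\vep(\chi'\psi)
+q_I^\vep(\chi_0\psi).
\end{gather*}
Here $q_I^\vep(\chi\psi)=\|\nabla_u(\chi\psi)\|^2+q_\tau^\vep(\chi\psi)$. Step 3
controls the pairs inside $\tau$. The other pairs have $\rho_B\geq c|u|$ on the
support of $\chi$, and \eqref{leray} controls them. The function $\chi'\psi$ is
treated in the same way. For $\chi_0\psi$, use \eqref{apriori} and
$\av{\rho^{-2}}{\chi_0\psi}\leq M(\psi)$. This proves (1$^\circ$).

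With $\vep=1$ and \eqref{apriori1}, the same two inequalities give
\[
q_I(\psi)+C\|\psi\|^2\geq c\big(M(\psi)+\|\nabla_u(\chi\psi)\|^2
+\|\nabla_{u'}(\chi'\psi)\|^2\big).
\]
If $\psi$ is supported in $\{\rho\leq r\}$, the right side is at least
$cr^{-2}\|\psi\|^2$. This proves (2$^\circ$).

\step5 For all remaining $I$, we claim that for each $A>1$ and all
$\vep\leq\vep(I,A)$,
\begin{equation}\label{shell}
q_I^\vep(\psi)\geq\tfrac12\av{\rho^{-2}}\psi
\quad\text{if $\psi\in\Da_I$ is supported in }\{1\leq\rho\leq A\}.
\end{equation}
Use \eqref{graph} with $\theta_B=\theta(\rho_B)$, where $\theta$ is as in
\eqref{theta} and $\delta_2$ is small depending only on $I$. The function
$\psi_\pi$ is supported in $U_\pi$, and $\rho_B\leq C\delta_2$ on its support for
each $B\in\pi$. Since $\rho^2=|y|^2+\sum_{B\in\pi}\rho_B^2$, we have
$\frac12\leq|y|\leq\rho$ there. In particular, only $|\pi|\geq2$ occurs. We show
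that
\begin{equation}\label{piece}
q_I^\vep(\psi_\pi)=\|\nabla_y\psi_\pi\|^2+\sum_{B\in\pi}q_B^\vep(\psi_\pi)
\geq\av{\rho^{-2}}{\psi_\pi}-C\vep^2\|\psi_\pi\|^2.
\end{equation}
All blocks satisfy \eqref{first}, and there are three cases.
\begin{itemize}
\item If $|\pi|\geq3$, then $y$ has dimension at least four. Hardy's inequality
gives $\|\nabla_y\psi_\pi\|^2\geq\av{|y|^{-2}}{\psi_\pi}$.
\item If some block $B$ is neither a singleton nor a trio, then (2$^\circ$) gives
$q_B^\vep(\psi_\pi)\geq c\delta_2^{-2}\|\psi_\pi\|^2\geq\|\psi_\pi\|^2$.
\item Otherwise $\pi$ consists of two trios, because the other possibilities
were treated in Steps 1 and 4. Choose $\lambda\in\mathbb D$ comparable to
$\delta_2$ such that both trios have $\rho_B\leq\lambda$. Let
$P=P_\lambda\otimes P_\lambda$ act on their internal variables. The exchange of
the trios maps $y$ to $-y$, so $P\psi_\pi$ is odd in $y\in\R^2$. Hence
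$\|\nabla_y\psi_\pi\|^2\geq\av{|y|^{-2}}{P\psi_\pi}$. By \eqref{gap}, the sum of
the two forms $h$ is at least $c\lambda^{-2}\|(1-P)\psi_\pi\|^2$, which is at
least $\av{|y|^{-2}}{(1-P)\psi_\pi}$.
\end{itemize}
This proves \eqref{piece}. Summing over $\pi$, we get
\[
q_I^\vep(\psi)\geq\av{\rho^{-2}}\psi-C\vep^2\|\psi\|^2
-\gamma\av{\W_{\delta_1}}\psi.
\]
Bound the last term by \eqref{apriori}, and use
$\|\psi\|^2\leq A^2\av{\rho^{-2}}\psi$. Then
\[
(1+C\gamma)\,q_I^\vep(\psi)\geq\big(1-CA^2(\vep^2+\gamma)\big)\av{\rho^{-2}}\psi.
\]
We obtain \eqref{shell} by choosing $\gamma$, then $\delta_1$, and then $\vep$.

\step6 By scaling, \eqref{shell} holds for $q_I$ on every shell
$\{r\leq\rho\leq Ar\}$ with $r$ small. Take $A$ so large that there is a
quadratic partition of unity in $\log\rho$, subordinate to such shells, with
localization error at most $1/(4\rho^2)$. Merge its outer members into one, and
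apply \eqref{apriori1} to that member. We find
\[
q_I(\psi)\geq\tfrac14\av{\rho^{-2}}\psi-C\|\psi\|^2,\qquad\psi\in\Da_I.
\]
This gives (2$^\circ$). Its scaled version and \eqref{apriori} give (1$^\circ$).
\end{proof}

\section{Stability of the second kind}\label{sec:second}

We now prove \eqref{main}. All constants in this section are independent of
$N=|I|$. Set
\begin{gather*}
\ell_i=\min\{1,d_i^{(8)}\},\qquad\ell_{ij}=\min\{\ell_i,\ell_j\},\qquad
s_{ij}=|x_i-x_j|/\ell_{ij},\\
V=\sum_i\ell_i^{-2},\qquad V_5=\sum_i\min\{1,d_i^{(5)}\}^{-2}.
\end{gather*}
Both $V$ and $V_5$ are bounded on the support of any $\psi\in\D_I$. We have
$|\nabla\ell_i|\leq C$ and $|\ell_i-\ell_j|\leq|x_i-x_j|$. Also,
$|\nabla s_{ij}|\leq C/\ell_{ij}$ where $s_{ij}\leq1$.

\subsection{Reduction to clusters of at most seven particles}

Put $\delta_0=1/100$. We shall use \eqref{graph} with
$\theta_{\{i,j\}}=\theta(s_{ij})$, where $\theta=\pi/2$ near $0$ and $\theta=0$
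on $[b,\infty)$ for some $b\leq\delta_0$. Along an edge, $\ell_i$ changes by a
factor of at most $1+b$. A connected set of at most eight particles containing
$i$ thus lies within distance $((1+b)^7-1)\ell_i\leq8b\ell_i<\ell_i$ of $x_i$.
By the definition of $\ell_i$, it cannot have eight elements. So, on the support
of $\psi_\pi$, each block $B$ satisfies
\begin{equation}\label{blocks}
|B|\leq7,\qquad\rho_B\leq Cb\,\ell_B,\qquad\ell_B\leq\ell_i\leq2\ell_B\quad
(i\in B),
\end{equation}
where $\ell_B=\min_{i\in B}\ell_i$. Only finitely many cases of
Proposition~\ref{prop:finite} are therefore needed.

To apply that proposition, fix the particles outside $B$. Localize further to
the regions $\lambda/2\leq\ell_B\leq2\lambda$, $\lambda\in\mathbb D$. This
preserves the antisymmetry within $B$ and costs at most $C\ell_B^{-2}$. On each
region, use $Q_B^\vep\geq q_B^\vep$ and rescale by $\lambda$. This replaces
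$\vep$ by $\lambda\vep\leq\vep$. We refer to this procedure as \emph{freezing
the scale}.

\begin{lem}\label{lem:crude}
For $\delta_1\in(0,\delta_0/2)$, put
\[
\Xi=V_5+\sum_{\{i,j\}}\ell_{ij}^{-2}W(s_{ij})
\1_{\{\delta_1\leq s_{ij}\leq\delta_0/2\}}.
\]
If $\vep\leq\vep(\delta_1)$, then
$\av\Xi\psi\leq C\big(Q_I^\vep(\psi)+C\av V\psi\big)$ for all $\psi\in\Da_I$.
\end{lem}

\begin{proof}
Take a fixed $\theta$ equal to $\pi/2$ on $[0,\delta_0/2]$ and to $0$ on
$[\delta_0,\infty)$. Each $i$ has at most six partners with
$s_{ij}\leq\delta_0$, so the localization error is at most $CV$.

Where $\chi_\pi\neq0$, every pair with $s_{ij}\leq\delta_0/2$ lies in one block.
If $d_i^{(5)}\leq\delta_0\ell_i/4$, then $i$ and its four nearest neighbors form
a set $B'$ inside one block, and $\rho_{B'}\leq Cd_i^{(5)}$. Otherwise, the
$i$-th term of $V_5$ is at most $C\ell_i^{-2}$. Now use Lemma~\ref{lem:local}
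(2$^\circ$), freeze the scale in each block, and apply
Proposition~\ref{prop:finite} (1$^\circ$) with $\delta=c\delta_1$. Since
$W(r)\asymp W(2r)$, this gives
$Q_I^\vep(\psi_\pi)\geq\av{c\,\Xi-CV}{\psi_\pi}$. Sum over $\pi$.
\end{proof}

\subsection{The exclusion principle for particles and trimers}

Now take $\theta$ as in \eqref{theta}, with a small fixed
$\delta_2\leq\delta_0/2$. Let $\psi_\pi$ be the corresponding pieces of
$\psi\in\Da_I$.

\begin{lem}\label{lem:pauli}
For small $\vep$ and all $a\in(0,1)$,
\[
\av V{\psi_\pi}\leq Ca^{-2}\big(Q_I^\vep(\psi_\pi)+N\|\psi_\pi\|^2\big)
+Ca^2\av{V_5}{\psi_\pi}.
\]
\end{lem}

\begin{proof}
\step1 Call a block \emph{elementary} if it is a singleton or a trio. Let $B$ be
any other block. Freeze the scale, and use \eqref{blocks} and
Proposition~\ref{prop:finite} (2$^\circ$). If $\delta_2$ is small enough, then
\[
Q_B^\vep(\psi_\pi)\geq(c\delta_2^{-2}-C)\av{\ell_B^{-2}}{\psi_\pi}
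\geq\sum_{i\in B}\av{\ell_i^{-2}}{\psi_\pi}.
\]
For an elementary block, put $T_B=Q_B^\vep+\vep^2E_B\|\cdot\|^2\geq0$. This is
the kinetic energy of $Y_B$, plus the form $h$ if $B$ is a trio. We may assume
that $\vep^2E\leq1/2$. It remains to bound the terms of $V$ that belong to
elementary blocks in terms of $\sum T_B$.

\step2 Let $\mathcal A$ be a random family that contains each elementary block
independently with probability $1/2$. Call the particles outside its blocks
\emph{frozen}. For $\lambda\in\mathbb D$, let $S_\lambda\subset\R^2$ be the set
of points within distance $2\lambda$ of at least five frozen particles. Put
\[
v(Y,z)=\sum_{\lambda\in\mathbb D}\lambda^{-2}\1_{S_\lambda}(Y)\1_\lambda(z).
\]
For a singleton there is no variable $z$, and we read $\1_\lambda=P_\lambda=1$.

Let $i$ belong to an elementary block $B$, and suppose that $\ell_i<1$. Choose
$\lambda\in\mathbb D$ with $\lambda/2<\ell_i\leq\lambda$. By \eqref{blocks},
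$\rho_B\leq\lambda$ and $|Y_B-x_i|\leq\lambda$ if $\delta_2$ is small. At least
five particles outside $B$ lie within distance $\lambda$ of $x_i$. With
probability at least $2^{-6}$, five given ones are frozen and $B\in\mathcal A$.
Thus, on the support of $\psi_\pi$,
\begin{equation}\label{random}
\sum_{B\text{ elementary}}\ \sum_{i\in B}\ell_i^{-2}
\leq N+C\,\mathbb E\sum_{B\in\mathcal A}v(Y_B,z_B).
\end{equation}

\step3 Fix $\mathcal A$ and the positions of the frozen particles. Let
$\Pi_\lambda$ be the projection onto momenta $|p|\leq a/\lambda$ in the variable
$Y$. For a function $\varphi$ of one elementary block,
\[
\|\1_{S_\lambda}\1_\lambda\varphi\|^2\leq\|(\1_\lambda-P_\lambda)\varphi\|^2
+2\|(1-\Pi_\lambda)\varphi\|^2+2\|\1_{S_\lambda}\Pi_\lambda P_\lambda\varphi\|^2.
\]
Multiply by $\lambda^{-2}$ and sum. Use \eqref{gap} for the first term, and
$\sum_\lambda\lambda^{-2}\1_{\{|p|>a/\lambda\}}\leq2|p|^2/a^2$ for the second.
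We obtain
\begin{equation}\label{onebody}
\av v\varphi\leq Ca^{-2}T_B(\varphi)+\langle\varphi,K\varphi\rangle,\qquad
K=2\sum_\lambda\lambda^{-2}\,\Pi_\lambda\1_{S_\lambda}\Pi_\lambda\otimes
P_\lambda\geq0.
\end{equation}
The set $S_\lambda$ is covered by the discs of radius $2\lambda$ around the
frozen particles $j$ with $d_j^{(5)}\leq4\lambda$. Hence, wherever the other
particles are,
\[
\operatorname{tr}K\leq Ca^2\sum_\lambda\lambda^{-4}|S_\lambda|
\leq Ca^2\sum_j\ \sum_{\lambda\geq d_j^{(5)}/4}\lambda^{-2}\leq Ca^2V_5.
\]

The blocks in $\mathcal A$ fall into four classes: singletons of each species,
and trios. The function $\psi_\pi$ is antisymmetric under the exchange of two
blocks in the same class. On antisymmetric functions, the sum of the copies of
$K$ acting on the blocks of one class is at most $\operatorname{tr}K$. Sum
\eqref{onebody} over $B\in\mathcal A$, integrate over the frozen particles, and
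average over $\mathcal A$. Together with \eqref{random} and Step 1, this proves
the lemma.
\end{proof}

\subsection{Proof of the lower bound \eqref{main}}

Let $\|\psi\|=1$. By \eqref{theta} and \eqref{graph},
$\sum_\pi Q_I^\vep(\psi_\pi)\leq Q_I^\vep(\psi)+C\gamma\av\Xi\psi$. Sum
Lemma~\ref{lem:pauli} over $\pi$, take $\gamma=a^4$, and use $V_5\leq\Xi$ and
Lemma~\ref{lem:crude}. This gives
\[
\av V\psi\leq Ca^{-2}\big(Q_I^\vep(\psi)+N\big)
+Ca^2\big(Q_I^\vep(\psi)+C\av V\psi\big).
\]
Choose $a$ so small that the coefficient of $\av V\psi$ on the right is at most
$1/2$. This fixes $\gamma$, then $\delta_1$, and then $\vep$, all independently
of $N$. Since $\av V\psi<\infty$, we conclude that
$Q_I^\vep(\psi)\geq c\av V\psi-CN$. Undoing the scaling gives
\[
Q_I(\psi)\geq c\sum_i\av{\min\{\vep,d_i^{(8)}\}^{-2}}\psi
-C\vep^{-2}N\|\psi\|^2,
\]
which implies \eqref{main}.\qed

\section{Proofs of the remaining properties}\label{sec:other}

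\subsection{The local forms}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $\pi$ be admissible, and let $\pi'$ refine $\pi$. We claim that for $\psi$
with compact support in $U_{\pi'}$, the conditions $\psi\in\D_\pi$ and
$\psi\in\D_{\pi'}$ are equivalent, and that the two forms agree.

It suffices to refine one block. The ratio $g=J_\pi/J_{\pi'}$ depends only on
the internal variables of that block. On $U_{\pi'}$, it is locally bounded above
and below, $J_{\pi'}\nabla g\in L^2_{\rm loc}$, and
\[
\int J_{\pi'}^2\nabla g\cdot\nabla\phi=(E_{\pi'}-E_\pi)\int J_{\pi'}^2\,g\,\phi
\quad\text{whenever }J_{\pi'}\phi\in\D_{\pi'}.
\]
For a pair, this is the equation satisfied by $\Psi_B$ away from the collision.
For a trio, it is the definition of a positive solution. The other variables are
handled by Fubini's theorem. The equivalence of the domains now follows from the
product rule. The equality of the forms follows from
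\[
|\nabla(gf)|^2=g^2|\nabla f|^2+\nabla g\cdot\nabla(g|f|^2)
\]
with the choice $\phi=g|f|^2$.

The intersection of two sets $U_\pi$ is the set associated with the common
refinement. So the local forms agree on all overlaps. Given
$\varphi,\psi\in\D_I$, choose a finite smooth partition of unity $\{\theta_j\}$
on the support of $\varphi$, subordinate to sets $U_{\pi_j}$ with $\pi_j$
admissible. Choose $\widetilde\theta_j\in C_c^\infty(U_{\pi_j})$ equal to one
near the support of $\theta_j$, and set
\[
Q_I(\varphi,\psi)=\sum_jQ_{\pi_j}(\theta_j\varphi,\widetilde\theta_j\psi).
\]
By the agreement on overlaps, this does not depend on the choices, and it is the
only form with the stated properties. The separation of the center of mass,
(1$^\circ$) and (2$^\circ$) are local identities. For \eqref{Qpi}, they follow
from the product rule and Fubini's theorem. For (2$^\circ$), one uses admissible
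partitions that refine the given partition.

For (3$^\circ$), multiply $\theta$ by a small constant. Apply (1$^\circ$) to the
family consisting of all its images under permutations of identical particles,
completed by one symmetric function $\chi_0$. The function $\chi_0\psi$ stays in
the given space, and \eqref{Qpi} bounds each of the other terms from below. This
gives the estimate.

Now let $\psi_n\to0$ in $L^2$ be Cauchy in the form norm. Then
$\nabla^{J_\pi}(\theta\psi_n)$ is bounded in $L^2$, and it tends to zero as a
distribution off the closed null set $\Sigma$. So it tends to zero weakly, and
$Q_I(\varphi,\psi_n)\to0$ for each $\varphi$. Taking $\varphi=\psi_m$ and using
the Cauchy property, we get $Q_I(\psi_n)\to0$. Hence the form is closable. The
proofs for $q_I$ are the same.
\end{proof}

\subsection{The Hamiltonians and the thermodynamic limit}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
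The space $\Da_I$ contains all smooth antisymmetric functions with compact
support away from collisions, so it is dense. By \eqref{main} and
Lemma~\ref{lem:local} (3$^\circ$), the closure of $Q_I$ defines a self-adjoint
operator with the stated lower bound.

For a trio, $q_I(\Psi f)=\int\Psi^2|\nabla f|^2-E\|\Psi f\|^2$. Since
$\Psi\in L^2$, cutoffs at infinity show that $\Psi$ belongs to the closed form
domain and has energy $-E$. Any other minimizer $\Psi f$ has $\nabla f=0$ on the
connected set $\R^4\setminus\Sigma$, so the ground state is simple.

Consider states supported in disjoint regions of the plane. By
Lemma~\ref{lem:local} (2$^\circ$), the energy of their normalized antisymmetrized
product is the sum of their energies. Taking $\min_sN_s$ widely spread trimers,
and spreading out the remaining particles, gives the upper bound in
\eqref{intro:bound}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thermo}]
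Let $R\geq1$ and $N\geq8$. The open discs with centers $x_i$ and radii
$d_i^{(8)}/2$ cover each point at most seven times. Indeed, if eight of them had
a common point, then doubling the largest would give an open disc of radius
$d_i^{(8)}$ around $x_i$ with eight particles. Since $d_i^{(8)}\leq\sqrt2R$, it
follows that $\sum_i(d_i^{(8)})^2\leq CR^2$. By the Cauchy--Schwarz inequality
and \eqref{main},
\[
Q_I(\psi)\geq cN^2/R^2-CN.
\]
Hence $-C(\mu)R^2\leq e(R)\leq0$. Product states in disjoint squares give
$e(R)\leq\lfloor R/R'\rfloor^2e(R')$ for $R\geq R'$. Therefore $e(R)/R^2$
converges to $\inf_{R'\geq1}e(R')/R'^2$.
\end{proof}

\end{document}
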